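\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{palatino}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\tS}{\tilde S}
\newcommand{\tX}{\tilde X}
\newcommand{\tp}{\tilde p}
\newcommand{\ttau}{\tilde\tau}

\begin{document}
\title{\textbf{First-passage time asymptotics over irregular boundaries\\ for asymptotically stable random walk bridges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic probability that a random walk bridge of length $n$ stays above a moving boundary up to a time $k<n$. The increments are attracted to a stable law, the boundary is of smaller order than the scaling of the walk, and $k$ may be arbitrarily close to $n$. For $k=n-o(n)$ the probability is asymptotic to $1/n$ times a product of two renewal expectations, one for the walk and one for its time reversal. We give a condition on the left tail of the increments that is necessary and sufficient for this formula to hold for all boundaries. It is automatic if the stable limit has negative jumps. Without it, the formula still holds under a one-sided bound on the boundary. The results contain the phase transition found by Sloothaak, Wachtel and Zwart for finite variance and regular boundaries, and cover the regimes left open there.
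\end{abstract}

\section{Introduction}
Conditioned random walks in the domain of attraction of a stable law are well understood when the boundary is constant. Liggett~\cite{Liggett} extended the invariance principle of Skorokhod~\cite{Skorokhod} to bridges. Doney~\cite{Doney} obtained uniform local asymptotics for walks that stay positive, and Caravenna and Chaumont~\cite{CC13} treated bridges that stay positive. A recent version for triangular arrays of light-tailed lattice walks is given in~\cite{Xu}.

Moving boundaries have mostly been studied for walks with a free endpoint. After earlier work on monotone boundaries, such as~\cite{GN}, Denisov, Sakhanenko and Wachtel~\cite{DSW18,DSW19} showed that any boundary of smaller order than the scaling sequence changes the tail of the first-passage time by a slowly varying factor only. In~\cite{DSW20} they allowed the boundary to depend on the time horizon, for bounded increments, and showed that the Lindeberg condition cannot replace boundedness.

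The closest work to this paper is that of Sloothaak, Wachtel and Zwart~\cite{SWZ}, who were motivated by cascading failure models. They found the probability that a bridge of length $n$ stays above a boundary $\{g_i\}$ up to a threshold $k$, and discovered a phase transition for $k=n-o(n)$. That result has four restrictions. The variance is finite, $n-k$ tends to infinity, $g_k$ is at most of order $\sqrt{n-k}$ when it is positive, and the boundary is nearly constant on $[(1-\epsilon)k,k]$.

We remove all four. The main result is the formula
\begin{equation}\label{eq:intro}
\Prob(\tau_g>k\mid S_n=y)\sim \frac{L_g(k)\,R_n}{n},\qquad k=n-o(n).
\end{equation}
Here $L_g$ is the slowly varying function of~\cite{DSW19}, and $R_n$ is the analogous expectation for the walk run backwards from time $n$. We characterize the increment laws for which~\eqref{eq:intro} holds for \emph{every} boundary of smaller order than the scaling. For all other laws it holds under an upper bound on the boundary, which is satisfied in every case of~\cite{SWZ}. We also evaluate $R_n$ for regular boundaries. Products with one factor for each end are familiar for Gaussian bridges and curves of controlled growth, see~\cite{BL,CHL}. The difficulty here is that the boundary seen from time $n$ changes with $n$, and may be far higher than the typical position of the reversed walk. The factor $R_n$ may thus be a large-deviation quantity.

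Several of our tools are borrowed. Stopping the walk at an intermediate level, and comparing renewal expectations by subadditivity, come from~\cite{DSW18,DSW19}, where positive correlation of increasing events is also exploited. Cutting a bridge into two ends and a free middle block is standard, see for instance~\cite{ABR}. The counterexample in Theorem~\ref{thm:sharp} rests on one large first jump, as does an example in~\cite{DSW20}. The main new step is an estimate of the overshoot of the reversed walk \emph{relative} to its survival probability, however small that probability is.

Section~\ref{sec:prelim} lists the assumptions and the known results that we use, and Section~\ref{sec:main} contains the theorems and two examples. Thresholds far from the return point are treated in Section~\ref{sec:far}, and thresholds close to it in Section~\ref{sec:close}. Two auxiliary lemmas are proved in the appendix.

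\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Let $X,X_1,X_2,\dots$ be independent and identically distributed, and put $S_0=0$ and $S_m=X_1+\dots+X_m$. For a real sequence $\{g_i\}$ let
\[
\tau_g:=\min\{i\ge1:S_i\le g_i\}.
\]
We consider the bridge that ends at $y=y_n$ at time $n$, and a threshold $k=k_n<n$. Let $\tS$ be an independent copy of $-S$, with increments $\tX_j$. It describes the path read backwards from time $n$. With $\min\emptyset=\infty$, put
\[
b:=n-k,\qquad h_j:=g_{n-j}-y\quad(b\le j<n),\qquad \ttau:=\min\{j\in[b,n):\tS_j\le h_j\}.
\]
For $x\ge0$ let
\[
p_x(m):=\Prob(x+S_j>0,\ 1\le j\le m),\qquad \tp_x(m):=\Prob(x+\tS_j>0,\ 1\le j\le m),
\]
and write $p=p_0$ and $\tp=\tp_0$. Let $V$ and $U$ be the renewal functions of the descending and the ascending ladder heights of $S$. We take $U(0)=V(0)=1$ and $U(x)=V(x)=0$ for $x<0$. The two factors in~\eqref{eq:intro} are given by
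\begin{gather*}
L_g(m):=\Exp[V(S_m-g_m);\tau_g>m],\\
R_n(m):=\Exp[U(\tS_m-h_m);\ttau>m]\quad(b\le m<n),\qquad R_n:=R_n(\lfloor n/2\rfloor).
\end{gather*}
Unspecified limits are taken as $n\to\infty$. We write $a_n\sim a_n'$ for $a_n=(1+o(1))a_n'$, which allows both sides to vanish. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

\subsection{Assumptions and properties}
The following three assumptions are in force throughout.

\begin{assumption}\label{ass:incr}
The variable $X$ has a density $f$, and some convolution power $f_{n_0}$ is bounded. There is a positive non-decreasing sequence $\{c_m\}$ such that $S_m/c_m$ converges in law to $Z_1$. Here $Z$ is a strictly stable L\'evy process of index $\alpha\in(0,2]$ with $\rho:=\Prob(Z_1>0)\in(0,1)$, symmetric if $\alpha=1$.
\end{assumption}

\begin{assumption}\label{ass:boundary}
We have $g_i=o(c_i)$ as $i\to\infty$, and $\Prob(\tau_g>m)>0$ for all $m$.
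\end{assumption}

\begin{assumption}\label{ass:threshold}
We have $k\to\infty$, $k<n$ and $y=o(c_n)$.
\end{assumption}

The setting of~\cite{SWZ} corresponds to $\Exp X=0$, $\Exp X^2=1$, $c_m=\sqrt m$, $y=0$ and $n-k\to\infty$.

We recall some classical consequences of Assumption~\ref{ass:incr}, see~\cite{Feller,IL,Skorokhod}. The sequence $c_m$ is regularly varying with index $1/\alpha$, and the rescaled walk converges to $Z$ in the Skorokhod topology. Moreover,
\begin{equation}\label{eq:moments}
\sup_m m\,\Prob(|X|>c_m)<\infty,\qquad \sup_m\Exp|S_m/c_m|^q<\infty\quad(0<q<\alpha).
\end{equation}
The density $\phi_s$ of $Z_s$ is positive, bounded and uniformly continuous. The local limit theorem gives
\begin{equation}\label{eq:LLT}
\sup_x|c_nf_\ell(x)-\phi_s(x/c_n)|\to0\qquad\text{if }\ell/n\to s>0.
\end{equation}

Under $\Prob(\,\cdot\mid S_n=y)$ the vector $(S_1,\dots,S_{n-1})$ has density $f_n(y)^{-1}\prod_{i=1}^nf(x_i-x_{i-1})$, where $x_0=0$ and $x_n=y$. Let $m\ge0$ and $m'\ge b$ satisfy $m+m'<n-n_0$, and let $E$ be an event determined by $S_1,\dots,S_m$. Integrating out the middle block gives
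\begin{equation}\label{eq:split}
f_n(y)\,\Prob\big(E,\ S_i>g_i\text{ for }n-m'\le i\le k\mid S_n=y\big)
=\Exp\big[f_{n-m-m'}(y+\tS_{m'}-S_m);E,\ \ttau>m'\big].
\end{equation}

Parts (i)--(iii) of the next proposition are collected in~\cite[Sections 1 and 2]{DSW19}, and rest on~\cite{AGKV,CC08,Doney}. Part (iv) consists of Theorems 1 and 3 of~\cite{DSW19}. We write $M$ and $\tilde M$ for the endpoints of the meanders of length one of $Z$ and $-Z$.

\begin{proposition}[Known results]\label{prop:known}
Statements (i)--(iii) below also hold with $(\tS,U,\tp,\rho,\tilde M)$ replaced by $(S,V,p,1-\rho,M)$.
\begin{itemize}
\item[(i)] $U$ is non-decreasing, subadditive and regularly varying with index $\alpha\rho$, and $\Exp U(x+\tS_1)=U(x)$ for $x\ge0$. The sequence $\tp$ is regularly varying with index $-\rho$, and $U(c_m)\tp(m)$ has a positive finite limit.
\item[(ii)] $\tp_x(m)\le C\,U(\min\{x,c_m\})\,\tp(m)$ for all $x\ge0$ and $m\ge1$.
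\item[(iii)] If $0\le x_m=o(c_m)$, then $\tp_{x_m}(m)\sim U(x_m)\tp(m)$. Given $x_m+\tS_j>0$ for $1\le j\le m$, the variable $\tS_m/c_m$ converges in law to $\tilde M$.
\item[(iv)] $L_g$ is positive and slowly varying, and $\Prob(\tau_g>m)\sim L_g(m)p(m)$. Given $\tau_g>m$, the variable $S_m/c_m$ converges in law to $M$.
\end{itemize}
\end{proposition}

Subadditivity and monotonicity imply
\begin{equation}\label{eq:subadd}
|U(x+z)-U(x)|\le U(|z|),\qquad x,z\in\mathbb R.
\end{equation}
The Sparre Andersen identity $\sum_{j=0}^mp(j)\tp(m-j)=1$, see~\cite[Chapter XII]{Feller}, and the monotonicity of $p$ and $\tp$ imply
\begin{equation}\label{eq:SA}
m\,p(m)\,\tp(m)\le1.
\end{equation}
We use Potter's bounds for regularly varying functions~\cite{BGT} freely.

Finally, call a function of finitely many independent variables \emph{increasing} if it is non-decreasing in each of them. \emph{Harris' inequality}~\cite{EPW} states that $\Exp[\xi\xi']\ge\Exp\xi\,\Exp\xi'$ for non-negative increasing $\xi$ and $\xi'$. We apply it to functions of the increments. Staying above a boundary is an increasing event.

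\section{Main results}\label{sec:main}
Far from the return point, the result of~\cite{SWZ} extends to stable limits without difficulty. We include it for completeness.

\begin{theorem}\label{thm:far}
If $k/n\to t\in[0,1)$, then
\[
\Prob(\tau_g>k\mid S_n=y)\sim\frac{\Exp\,\phi_{1-t}(-t^{1/\alpha}M)}{\phi_1(0)}\,L_g(k)\,p(k).
\]
\end{theorem}

For $\alpha=2$ the fraction equals $\sqrt{1-t}$. Close to the return point we need one of two conditions. The first involves only the law of $X$, through the function
\[
\mu(x):=\Exp[U(-X);-X>x].
\]
The second is an upper bound on the boundary, with no restriction on its oscillations. It involves a constant $\delta_0>0$ that depends only on the law of $Z$ and is fixed in Lemma~\ref{lem:doubling}.
\begin{itemize}
\item[(A)] Either $X$ is bounded below, or $\limsup_{x\to\infty}\mu(\lambda x)/\mu(x)<1$ for some $\lambda>1$.
\item[(B)] There are $K,\epsilon_0>0$ such that, for all large $n$,
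\[
g_i-y\le Kc_{n-k}+\delta_0c_{n-i},\qquad(1-\epsilon_0)n\le i\le k.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose $k=n-o(n)$. If (A) or (B) holds, then
\begin{equation}\label{eq:main}
\Prob(\tau_g>k\mid S_n=y)\sim\frac{L_g(k)\,R_n}{n}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose (A) fails, and take $y=0$ and $k=n-1$. There is a boundary satisfying Assumption~\ref{ass:boundary} such that, along a subsequence, $R_n>0$ and $\Prob(\tau_g>k\mid S_n=0)=o(L_g(k)R_n/n)$. Hence (A) is necessary and sufficient for~\eqref{eq:main} to hold for all boundaries, all $k=n-o(n)$ and all $y=o(c_n)$.
\end{theorem}

\begin{remark}\normalfont\label{rem:A}
By Lemma~\ref{lem:mu}, condition (A) holds if
\begin{equation}\label{eq:suffA}
\limsup_{x\to\infty}\frac{\Prob(X<-2x)}{\Prob(X<-x)}<2^{-\alpha\rho}.
\end{equation}
This covers Gaussian, exponential and Weibull left tails. It also covers every regularly varying left tail, since the index is at most $-\alpha$ by~\eqref{eq:moments}. In particular, \emph{if $\alpha<2$ and $Z$ has negative jumps, then~\eqref{eq:main} needs no additional condition}. On the other hand, (A) fails if $X$ is unbounded below and puts no mass on intervals $(-x_r',-x_r)$ with $x_r\to\infty$ and $x_r'/x_r\to\infty$. This is compatible with finite variance.
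\end{remark}

For regular boundaries the factor $R_n$ can be evaluated. Put
\[
a:=g_k-y,\qquad\omega_n(j):=\max_{0\le i\le j}|g_{k-i}-g_k|.
\]

\begin{theorem}\label{thm:explicit}
Suppose $k=n-o(n)$.
\begin{itemize}
\item[(i)] Assume $b\to\infty$ and $\lim_{\epsilon\downarrow0}\limsup_n\omega_n(\lfloor\epsilon n\rfloor)/(c_b+|a|)=0$. In the third case below, assume also that $\alpha<2$ and that $Z$ has negative jumps. Then
\[
\Prob(\tau_g>k\mid S_n=y)\sim\frac{L_g(k)}{n}\cdot
\begin{cases}
U(c_b)\,\Exp\big[((-Z_1-\eta)^+)^{\alpha\rho}\big]&\text{if }a/c_b\to\eta\in\mathbb R,\\[1mm]
U(|a|)&\text{if }a/c_b\to-\infty,\\[1mm]
\dfrac{\Gamma(1+\alpha\rho)\Gamma(\alpha-\alpha\rho)}{\Gamma(\alpha)}\,b\,U(a)\,\Prob(X<-a)&\text{if }a/c_b\to+\infty.
\end{cases}
\]
\item[(ii)] Assume $\omega_n(j)\to0$ for each fixed $j$. Assume also that, for some $\epsilon>0$ and all large $n$, we have $\omega_n(j)\le w(j)$ for $j\le\epsilon n$, where $w$ is non-decreasing and $\sum_jU(w(j))/(jU(c_j))<\infty$. If (A) or (B) holds, then
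\[
\Prob(\tau_g>k\mid S_n=y)\sim\frac{L_g(k)}{n}\,\Exp\,U(y-S_{n-k}-g_k).
\]
\end{itemize}
\end{theorem}

Part (ii) applies to $g_i=\pm i^\kappa$ with $0\le\kappa<\min\{1,1/\alpha\}$. Under (A) it gives a single formula for all $k=n-o(n)$, including bounded $n-k$ and $g_k/c_{n-k}\to+\infty$.

To compare with~\cite{SWZ}, let $\Exp X=0$, $\Exp X^2=1$ and $y=0$. Then $V(x)\sim x/\chi_-$ and $U(x)\sim x/\chi_+$, where the mean ladder heights satisfy $\chi_-\chi_+=1/2$. The slowly varying function used in~\cite{SWZ} is $\hat L_g(k):=\Exp[S_k-g_k;\tau_g>k]\sim\chi_-L_g(k)$. The regularity assumption made there implies that of part (i), whose first two cases become
\begin{equation}\label{eq:SWZ}
\sqrt{\frac2\pi}\,\hat L_g(k)\,\gamma(\eta)\frac{\sqrt{n-k}}{k}\qquad\text{and}\qquad2\hat L_g(k)\frac{|g_k|}{k},
\end{equation}
with $\gamma(\eta)=e^{-\eta^2/2}-\eta\int_\eta^\infty e^{-x^2/2}\,dx$. This is Theorem~2 of~\cite{SWZ}. Note that $\eta=\lim g_k/\sqrt{n-k}$ carries a sign, whereas the arXiv version of that theorem displays an absolute value.

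\begin{example}\normalfont
For irregular boundaries the order in~\eqref{eq:SWZ} can be wrong. Stay in the setting just described and fix $\kappa\in(0,1/2)$. Let $g_i=-2^{\kappa r}$ if $2^r<i\le2^{r+1}$ with $r$ even, and $g_i=0$ otherwise. Take $n=2^r+d$ with $r$ even, $d\to\infty$ and $d=o(n^{2\kappa})$, and take any $k\in(2^r,n)$. Then (B) holds. By Proposition~\ref{prop:known}(i) and Harris' inequality,
\[
R_n=\Exp\big[U(\tS_d);\tS_j>-2^{\kappa r}\text{ for }b\le j<d\big]\sim\Exp U(\tS_d)\sim U(\sqrt d)/\sqrt{2\pi}.
\]
Hence $\Prob(\tau_g>k\mid S_n=0)\sim\sqrt{2/\pi}\,\hat L_g(k)\sqrt d/n$. This is of smaller order than the second expression in~\eqref{eq:SWZ}, although $g_k/\sqrt{n-k}\to-\infty$.
\end{example}

\begin{example}\normalfont
In the cascading failure model of~\cite{SWZ}, at least $k$ of $n$ components fail when the order statistics of $n$ independent uniform variables satisfy $\upsilon_{(i)}\le(i-g_i)/n$ for $i\le k$. Let $1-X$ be standard exponential. The number $A_n$ of failures then satisfies
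\[
\Prob(A_n\ge k)=\Prob(\tau_g>k\mid S_{n+1}=1).
\]
Condition (A) holds, so Theorems~\ref{thm:far} and~\ref{thm:main} cover every boundary allowed by Assumption~\ref{ass:boundary}, up to the total failure $k=n$.

As a check, take $g_i=1-\theta$ with $\theta\in(0,1]$. Here $V(x)=1+x$ for $x\ge0$, so $L_g\equiv\theta$. The ascending ladder heights are uniform on $[0,1]$, so $U(\theta)=e^\theta$. Theorem~\ref{thm:explicit}(ii) gives $\Prob(A_n=n)\sim\theta e^\theta/n$, in agreement with the classical exact value $\theta(n+\theta)^{n-1}/n^n$.
\end{example}

\section{Threshold far from the return point}\label{sec:far}
\begin{proof}[Proof of Theorem~\ref{thm:far}]
By the definition of the bridge and~\eqref{eq:LLT},
\[
\Prob(\tau_g>k\mid S_n=y)=\frac{\Exp[f_{n-k}(y-S_k);\tau_g>k]}{f_n(y)}
=\Prob(\tau_g>k)\,\frac{\Exp[\phi_{1-t}((y-S_k)/c_n)\mid\tau_g>k]+o(1)}{\phi_1(0)+o(1)}.
\]
Since $c_k/c_n\to t^{1/\alpha}$ and $y/c_n\to0$, the claim follows from Proposition~\ref{prop:known}(iv).
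\end{proof}

\section{Threshold close to the return point}\label{sec:close}
From now on $b=o(n)$. We first show that the reversed walk, conditioned to stay above its boundary, has the same limit as for the zero boundary. We then join the two ends of the bridge.

\subsection{The reversed walk above the boundary}
\begin{proposition}\label{prop:reversed}
Suppose (A) or (B) holds, and let $m/n\to t\in(0,1)$. For every bounded continuous function $\Psi$,
\[
\Exp[\Psi(\tS_m/c_m);\ttau>m]=\big(\Exp\Psi(\tilde M)+o(1)\big)\,R_n\,\tp(m).
\]
\end{proposition}

Put $U^*(x):=\Exp U(x+\tX_1)$. Then $U^*\ge U$, with equality on $[0,\infty)$. Since $X$ has no atoms, induction gives
\begin{equation}\label{eq:harmonic}
\Exp\big[U(x+\tS_\ell);x+\tS_j>0\text{ for }1\le j\le\ell\big]=U^*(x),\qquad x\in\mathbb R,\ \ell\ge1.
\end{equation}

We introduce three scales. The quantity $e_n:=\max\{c_b,\max_j|h_j|\}/c_n$ tends to zero. Let $G:=e_n^{1/2}c_n$ and $H:=e_n^{1/3}c_n$, and let $N$ be the least integer with $c_N\ge e_n^{1/4}c_n$. For large $n$ we have $\max_j|h_j|\le G$, and
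\begin{equation}\label{eq:scales}
c_b=o(G),\qquad G=o(H),\qquad H=o(c_N),\qquad b=o(N),\qquad N=o(n).
\end{equation}
Extend the reversed boundary by setting $h_j:=-G$ for $1\le j<b$. The definition of $\ttau$ is unchanged. Define
\[
\sigma:=\min\{j\in[1,n):\tS_j\le h_j\},\qquad\nu:=\min\{j\ge1:\tS_j>H\},
\]
so that $\sigma\le\ttau$, and put
\[
F:=\{\nu\le N,\ \nu<\sigma\},\qquad\Lambda:=\Exp[U(\tS_\nu);F].
\]
The first lemma needs neither (A) nor (B).

\begin{lemma}\label{lem:stable}
Uniformly in $N\le m<n$,
\[
\Prob(\ttau>m)\sim\Prob(\sigma>m,\ \nu\le N)\qquad\text{and}\qquad R_n(m)\sim\Lambda.
\]
In particular, $R_n\sim\Lambda$.
\end{lemma}

\begin{proof}
The event $\mathcal E:=\{\tS_j>-G\text{ for }j<b\}\cap\{\nu\le N\}$ is increasing, and its probability tends to one. Indeed, the variables $\max_{j\le b}|\tS_j|/c_b$ are tight and $c_b=o(G)$. Further, $\Prob(\nu>N)=p_H(N)\le CV(H)/V(c_N)\to0$ by Proposition~\ref{prop:known}.

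Harris' inequality gives $\Prob(\mathcal E)\Exp\xi\le\Exp[\xi;\mathcal E]\le\Exp\xi$ for every non-negative increasing $\xi$. We have $\{\ttau>m\}\cap\mathcal E=\{\sigma>m,\nu\le N\}$. The choice $\xi=\mathbf 1\{\ttau>m\}$ proves the first claim. The choice $\xi=U(\tS_m-h_m)\mathbf 1\{\ttau>m\}$ gives
\[
R_n(m)\sim\Exp[U(\tS_m-h_m);\sigma>m,\ \nu\le N].
\]
Apply the strong Markov property at $\nu$, and replace the boundary from that time on by $G$ or by $-G$. By~\eqref{eq:harmonic}, the last expectation lies between $\Exp[U(\tS_\nu-G);F]$ and $\Exp[U(\tS_\nu+G);F]$. By~\eqref{eq:subadd}, both differ from $\Lambda$ by at most $U(G)\Prob(F)\le\Lambda\,U(G)/U(H)=o(\Lambda)$.
\end{proof}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mu}
For each $\epsilon>0$ we have $\mu(\epsilon c_n)=O(U(c_n)/n)$. Moreover,~\eqref{eq:suffA} implies (A).
\end{lemma}

\begin{lemma}\label{lem:doubling}
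There is $\delta_0>0$, depending only on the law of $Z$, with the following property. If $X$ is unbounded below and (B) holds, then for all large $n$,
\[
\sum_{j=0}^{N-1}\Prob(\ttau>j)\le CN\,\Prob(\ttau>N).
\]
\end{lemma}

We can now show that the walk does not reach the scale $c_n$ in the step in which it passes $H$. This is the only place where (A) and (B) are needed.

\begin{lemma}\label{lem:overshoot}
If (A) or (B) holds, then $\Exp[U(\tS_\nu);F,\ \tS_\nu>\epsilon c_n]=o(\Lambda)$ for each $\epsilon>0$.
\end{lemma}

\begin{proof}
Put $\Sigma:=\sum_{j=1}^{N}\Prob(\min\{\sigma,\nu\}>j-1)$. On the event in the $j$th term we have $-G\le\tS_{j-1}\le H$. Take $n$ so large that $G<H<\epsilon c_n/2$. On $F\cap\{\nu=j,\tS_j>\epsilon c_n\}$ we then have $\tX_j>\epsilon c_n/2$ and $U(\tS_j)\le U(H)+U(\tX_j)\le2U(\tX_j)$. Summing over $j$ gives
\begin{equation}\label{eq:over}
\Exp[U(\tS_\nu);F,\ \tS_\nu>\epsilon c_n]\le2\mu(\epsilon c_n/2)\,\Sigma.
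\end{equation}
If $X$ is bounded below, the right-hand side vanishes for large $n$. So assume that $X$ is unbounded below.

Suppose (A) holds. If $\min\{\sigma,\nu\}>j-1$ and $\tX_j>2H$, then $\nu=j<\sigma$. For large $n$ we then also have $U(\tS_j)\ge U(\tX_j)-U(G)\ge U(\tX_j)/2$. Hence
\[
\Lambda\ge\tfrac12\,\mu(2H)\,\Sigma.
\]
The function $\mu$ is non-increasing, $H\to\infty$ and $c_n/H\to\infty$. Iterating (A) therefore gives $\mu(\epsilon c_n/2)=o(\mu(2H))$. The claim follows from~\eqref{eq:over}.

Suppose (B) holds. Since $\sigma\le\ttau$, Lemma~\ref{lem:doubling} gives $\Sigma\le CN\Prob(\ttau>N)$. By Lemma~\ref{lem:stable} and Harris' inequality,
\[
\Lambda\sim R_n(N)\ge U(c_N)\,\Prob(\tS_N>c_N+G)\,\Prob(\ttau>N)\ge c\,U(c_N)\,\Prob(\ttau>N).
\]
By Lemma~\ref{lem:mu}, the right-hand side of~\eqref{eq:over} is thus at most
\[
C\,\frac{U(c_n)/n}{U(c_N)/N}\,\Lambda.
\]
This is $o(\Lambda)$, because $U(c_m)/m$ is regularly varying with index $\rho-1<0$, $N\to\infty$ and $N=o(n)$.
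\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reversed}]
By Lemma~\ref{lem:overshoot} there is a sequence $\epsilon_n\to0$ such that
\begin{equation}\label{eq:epsn}
\Exp[U(\tS_\nu);F,\ \tS_\nu>\epsilon_nc_n]=o(\Lambda).
\end{equation}
Condition on $F$, $\nu=j$ and $\tS_\nu=z$, where $j\le N$ and $z>H$. Let $E^\pm$ be the event that $\tS_i>\pm G$ for $j<i\le m$. Then $E^+\subset\{\sigma>m\}\subset E^-$, and $E^\pm$ has conditional probability $\tp_{z\mp G}(m-j)$.

Let $z\le\epsilon_nc_n$. By Proposition~\ref{prop:known}(iii) and~\eqref{eq:subadd}, both probabilities are $(1+o(1))U(z)\tp(m)$, and the conditional law of $\tS_m/c_m$ given $E^-$ converges to that of $\tilde M$. Both statements are uniform in $j$ and $z$, because (iii) holds for arbitrary sequences $x_m=o(c_m)$. So the conditional expectation of $\Psi(\tS_m/c_m)\mathbf 1\{\sigma>m\}$ equals $(\Exp\Psi(\tilde M)+o(1))U(z)\tp(m)$.

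For $z>\epsilon_nc_n$, this conditional expectation is at most $CU(z)\tp(m)$ in absolute value, by Proposition~\ref{prop:known}(ii). Integrating over $j$ and $z$ and using~\eqref{eq:epsn}, we obtain
\[
\Exp[\Psi(\tS_m/c_m);\sigma>m,\ \nu\le N]=\big(\Exp\Psi(\tilde M)+o(1)\big)\Lambda\,\tp(m).
\]
Take $\Psi\equiv1$ and apply Lemma~\ref{lem:stable}. It shows that the remaining part of $\{\ttau>m\}$ has probability $o(\Lambda\tp(m))$. Since $\Lambda\sim R_n$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We show that the normalized probability is asymptotically independent of $g$, $k$ and $y$. Its value can then be read off from the zero boundary.

If $R_n=0$, then $\Prob(\ttau>\lfloor n/2\rfloor)=0$, and both sides of~\eqref{eq:main} vanish by~\eqref{eq:split}. We may thus assume $R_n>0$. Put
\[
D:=f_n(y)\,\Prob(\tau_g>k\mid S_n=y),\qquad Q:=\frac{L_g(n)\,R_n\,p(n)\,\tp(n)}{c_n}.
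\]
Fix $\delta\in(0,1/8)$, and let $m=\lfloor n/2\rfloor$, $\ell=\lfloor\delta n\rfloor$ and $m'=n-m-\ell$. Define $D_\delta$ in the same way as $D$, but ignoring the boundary at the times $m<i<m+\ell$. By~\eqref{eq:split},
\[
D_\delta=\Exp\big[f_\ell(y+\tS_{m'}-S_m);\tau_g>m,\ \ttau>m'\big].
\]
The walks $S$ and $\tS$ are independent. Hence~\eqref{eq:LLT} and Propositions~\ref{prop:known}(iv) and~\ref{prop:reversed} give
\[
\frac{D_\delta}{Q}\to I_\delta:=2^{1-\rho}\big(\tfrac12-\delta\big)^{-\rho}\,\Exp\,\phi_\delta\Big(\big(\tfrac12-\delta\big)^{1/\alpha}\tilde M-2^{-1/\alpha}M\Big),
\]
where $M$ and $\tilde M$ are independent.

A path counted in $D_\delta$ but not in $D$ has $m<\tau_g\le m+\ell$. It also stays above the boundary at the times $n-m''\le i\le k$, where $m''=\lfloor n/4\rfloor$. We apply~\eqref{eq:split} again, now with a free block of length $\ell'=n-m-\ell-m''\ge n/8$. This gives
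\[
0\le D_\delta-D\le\Prob(m<\tau_g\le m+\ell)\cdot\sup_xf_{\ell'}(x)\cdot\Prob(\ttau>m'').
\]
By Proposition~\ref{prop:known}(iv), the first factor equals $\big(2^{1-\rho}-(\tfrac12+\delta)^{\rho-1}+o(1)\big)L_g(n)p(n)$. For large $n$ the second is at most $C/c_n$ and the third is at most $CR_n\tp(n)$, with $C$ independent of $\delta$. Therefore
\begin{equation}\label{eq:sandwich}
I_\delta-C\delta\le\liminf_{n\to\infty}\frac DQ\le\limsup_{n\to\infty}\frac DQ\le I_\delta.
\end{equation}

The number $I_\delta$ does not depend on $g$, $k$ or $y$. Let $D^0$ and $Q^0$ be the quantities for $g\equiv0$, $k=n-1$ and $y=0$. This case satisfies (B), so~\eqref{eq:sandwich} applies to it as well. Letting $\delta\downarrow0$, we obtain
\begin{equation}\label{eq:compare}
D/Q-D^0/Q^0\to0.
\end{equation}

In the reference case $L_g(n)=R_n=1$, by Proposition~\ref{prop:known}(i). Given $S_n=0$, the increments are exchangeable and $S_0,\dots,S_{n-1}$ are almost surely distinct. Exactly one of the $n$ cyclic shifts of the increments, the one starting at the minimum, gives a path that is positive at the times $1,\dots,n-1$. By this classical argument $D^0=f_n(0)/n$. Thus
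\[
\frac{D^0}{Q^0}=\frac{c_nf_n(0)}{n\,p(n)\,\tp(n)},
\]
which is bounded away from zero by~\eqref{eq:LLT} and~\eqref{eq:SA}. So~\eqref{eq:compare} yields $D\sim D^0Q/Q^0=f_n(0)L_g(n)R_n/n$. Since $f_n(y)\sim f_n(0)$ and $L_g(n)\sim L_g(k)$, this is~\eqref{eq:main}.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem~\ref{thm:sharp}}
As (A) fails, $\mu$ is positive and $\limsup_{x\to\infty}\mu(\lambda x)/\mu(x)=1$ for every $\lambda>1$. Choose $x_r\to\infty$ with
\[
\mu(r^2x_r)\ge(1-1/r)\,\mu(x_r),
\]
and let $n_r$ be the least integer with $c_{n_r}\ge rx_r$. Then $c_{n_r}\sim rx_r$. We let $x_r$ grow so fast that $n_{r+1}\ge4n_r$. After discarding finitely many $r$, we have $\Prob(S_{n_r-1}>x_r)>0$ for all $r$. Put $g_{n_r-1}=x_r$, and $g_i=0$ at all other times. Then $g_i=o(c_i)$, and $\Prob(\tau_g>m)>0$ for all $m$ by Harris' inequality.

Let $n=n_r$. Then $h_1=x_r$ and $h_j=0$ for $2\le j\le n/2$, so $R_n=\mu(x_r)$ by~\eqref{eq:harmonic}. With $m=\lfloor n/3\rfloor$, Proposition~\ref{prop:known}(ii) gives
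\begin{align*}
\Prob(\ttau>m)&\le C\tp(n)\,\Exp\big[U(\min\{\tX_1,c_n\});\tX_1>x_r\big]\\
&\le C\tp(n)\Big(\mu(x_r)-\mu(r^2x_r)+\frac{U(c_n)}{U(r^2x_r)}\,\mu(r^2x_r)\Big)=o\big(\tp(n)R_n\big).
\end{align*}
By~\eqref{eq:split},~\eqref{eq:LLT} and~\eqref{eq:SA},
\[
\Prob(\tau_g>k\mid S_n=0)\le\frac{\sup_xf_{n-2m}(x)}{f_n(0)}\,\Prob(\tau_g>m)\,\Prob(\ttau>m)=o\big(L_g(k)R_n/n\big).
\]
The final assertion of the theorem now follows from Theorem~\ref{thm:main}.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem~\ref{thm:explicit}}
Let $b\le m<m'<n$ and $\Delta\ge\max_{m\le j\le m'}|h_j-h_m|$. Replace the boundary after time $m$ by $h_m\pm\Delta$ and use~\eqref{eq:harmonic}. This gives
\begin{equation}\label{eq:bracket}
\Exp[U^*(\tS_m-h_m-\Delta);\ttau>m]\le R_n(m')\le\Exp[U(\tS_m-h_m+\Delta);\ttau>m].
\end{equation}
Note that $h_b=a$ and $|h_{b+i}-h_b|\le\omega_n(j)$ for $i\le j$.

\medskip\noindent\textbf{Part (i).} In the first two cases there is $\epsilon_0>0$ such that, for large $n$,
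\[
g_i-y\le a+\tfrac12(c_b+|a|)\le Kc_b,\qquad(1-\epsilon_0)n\le i\le k.
\]
So (B) holds. In the third case (A) holds by Remark~\ref{rem:A}. It remains to evaluate $R_n$, which is asymptotic to $R_n(N)$ by Lemma~\ref{lem:stable}.

Apply~\eqref{eq:bracket} with $m=b$, $m'=N$ and $\Delta=\omega_n(N)=o(c_b+|a|)$. It shows that $R_n(N)$ lies between the two numbers $\Exp U(\tS_b-a')$ with $a'=a\pm\Delta$. To evaluate them, suppose that $s_n\to\infty$, that $\xi_n\to\xi$ in law, and that $\sup_n\Exp|\xi_n|^q<\infty$ for some $q>\alpha\rho$. Then
\begin{equation}\label{eq:UI}
\Exp U(s_n\xi_n)/U(s_n)\to\Exp[(\xi^+)^{\alpha\rho}].
\end{equation}
Indeed, $U(s_nx)/U(s_n)\to(x^+)^{\alpha\rho}$ locally uniformly, and Potter's bounds give uniform integrability.

In the first case take $s_n=c_b$, and in the second take $s_n=|a|$. With $\xi_n=(\tS_b-a')/s_n$, the limit $\xi$ is $-Z_1-\eta$ and $1$, respectively. The moment bound follows from~\eqref{eq:moments}.

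In the third case $\Prob(X<-x)$ is regularly varying with index $-\alpha$. The one-big-jump theorem for $\alpha<2$, see~\cite{DDS,Berger}, states that $\Prob(\tS_b>x)\sim b\,\Prob(X<-x)$ uniformly in $x\ge a'$ when $a'/c_b\to\infty$. Take $s_n=a$, and let $\xi_n$ have the law of $(\tS_b-a')/a$ given $\tS_b>a'$. Then $\Prob(\xi_n>x)\to(1+x)^{-\alpha}$ for $x\ge0$. By Potter's bounds, the moments of $\xi_n$ of each order $q<\alpha$ are bounded. So~\eqref{eq:UI} gives
\[
\Exp U(\tS_b-a')\sim b\,\Prob(X<-a)\,U(a)\int_0^\infty\frac{\alpha x^{\alpha\rho}}{(1+x)^{\alpha+1}}\,dx.
\]
The integral equals $\Gamma(1+\alpha\rho)\Gamma(\alpha-\alpha\rho)/\Gamma(\alpha)$.

\medskip\noindent\textbf{Part (ii).} We must show that $R_n\sim R_n(b)=\Exp U(\tS_b-a)$. By monotonicity, subadditivity and regular variation, the assumption on $w$ implies that
\[
\beta_r:=U\big(2w(2^{r+1})\big)/U(c_{2^r})
\]
is summable. In particular $w(j)=o(c_j)$.

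Let $j=2^r$ with $2j\le\epsilon n$ and $b+2j<n$. By~\eqref{eq:bracket} and~\eqref{eq:subadd},
\[
|R_n(b+2j)-R_n(b+j)|\le U(2w(2j))\,\Prob(\ttau>b+j).
\]
If $\ttau>b+j$ and $\tS_{b+j}-\tS_b>c_j+w(j)$, then $\tS_{b+j}-h_{b+j}>c_j$. Both events are increasing. Hence, for $r$ larger than a constant,
\[
R_n(b+j)\ge U(c_j)\,\Prob(\tS_j>c_j+w(j))\,\Prob(\ttau>b+j)\ge c\,U(c_j)\,\Prob(\ttau>b+j).
\]
Combining the two bounds gives
\[
|R_n(b+2^{r+1})-R_n(b+2^r)|\le C\beta_r\,R_n(b+2^r).
\]
Let $r_n$ be the least integer with $2^{r_n}\ge N$. Then $R_n\sim R_n(b+2^{r_n})$ by Lemma~\ref{lem:stable}. Given $\zeta>0$, we can therefore fix $r$ such that $|R_n-R_n(b+2^r)|\le\zeta R_n(b+2^r)$ for all large $n$.

It remains to show that $R_n(b+2^r)\sim R_n(b)$ for fixed $r$. The function $U^*$ is continuous on $\mathbb R$ by dominated convergence, since $U$ has countably many discontinuities and $X$ has no atoms. On $[0,\infty)$ it equals $U$, which is at least one, tends to infinity and satisfies~\eqref{eq:subadd}. Hence $U^*(x\pm\Delta)/U(x)\to1$ as $\Delta\downarrow0$, uniformly in $x\ge0$. Now apply~\eqref{eq:bracket} with $m=b$, $m'=b+2^r$ and $\Delta=\omega_n(2^r)\to0$.\ \rule{0.5em}{0.5em}

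\appendix
\section{Proofs of Lemmas~\ref{lem:mu} and~\ref{lem:doubling}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:mu}]
The sequence $U(c_m)/m$ is regularly varying with negative index. By~\eqref{eq:moments} and Potter's bounds,
\[
\mu(c_m)\le\sum_{r\ge0}U(c_{2^{r+1}m})\,\Prob(\tX_1>c_{2^rm})\le C\sum_{r\ge0}\frac{U(c_{2^rm})}{2^rm}\le C\,\frac{U(c_m)}{m}.
\]
For the first claim take $m=\lfloor\epsilon'n\rfloor$, with $\epsilon'>0$ so small that $c_m\le\epsilon c_n$ for large $n$.

For the second claim put $v(x):=U(x)\Prob(\tX_1>x)$. By~\eqref{eq:suffA} there is $\theta<1$ such that $v(2x)\le\theta v(x)$ for all large $x$. For such $x$,
\[
v(x)\le\mu(x)\le\sum_{r\ge0}U(2^{r+1}x)\,\Prob(\tX_1>2^rx)\le2\sum_{r\ge0}v(2^rx)\le Cv(x).
\]
Thus $\mu(2^rx)\le C\theta^r\mu(x)$, and (A) holds with $\lambda=2^r$ for large $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:doubling}]
By~\cite[Proposition VIII.2]{Bertoin} and scaling, $\Prob(\sup_{t\le\lambda}Z_t<1)\sim c\lambda^{-\rho}$ as $\lambda\to\infty$. Hence, for large $\lambda$,
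\[
\Prob\Big(\inf_{1\le t\le\lambda}(-Z_t)>0\Big)\ge\Prob(Z_1<-1)\,\Prob\Big(\sup_{t\le\lambda}Z_t<1\Big)\ge c\lambda^{-\rho}.
\]
Since $\rho<1$, we can fix an integer $\lambda\ge2$, and then $\delta_0>0$, such that
\[
\Prob\Big(\inf_{1\le t\le\lambda}(-Z_t)>2\delta_0\lambda^{1/\alpha}\Big)>2/\lambda.
\]
These choices depend only on the law of $Z$. By the invariance principle and the regular variation of $c_m$, there is an integer $J\ge2$ such that, for all $b\ge1$ and $j\ge Jb$,
\begin{equation}\label{eq:J}
Kc_b\le\delta_0c_j\qquad\text{and}\qquad\Prob\Big(\min_{j\le i\le\lambda j}\tS_i>2\delta_0c_{\lambda j}\Big)\ge2/\lambda.
\end{equation}
By (B), it follows that $h_i\le2\delta_0c_j$ whenever $b\le i\le j$ and $Jb\le j\le\epsilon_0n$.

Write $u_j:=\Prob(\ttau>j)$ and $j_r:=\lambda^rJb$. First,
\[
u_{j_0}\ge\Prob\Big(\min_{b\le i\le Jb}\tS_i>2\delta_0c_{Jb}\Big)\ge c,
\]
with $c$ independent of $b$. Indeed, the middle probability is positive for each $b$, because $\tX_1$ is unbounded above. Its lower limit as $b\to\infty$ is positive by the invariance principle, because $-Z_1$ is unbounded above.

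Next,~\eqref{eq:J} and Harris' inequality give $u_{j_{r+1}}\ge(2/\lambda)u_{j_r}$ as long as $j_{r+1}\le\epsilon_0n$. Equivalently,
\[
j_{r+1}u_{j_{r+1}}\ge2j_ru_{j_r}.
\]
Let $s$ be the least integer with $j_s\ge N$. By~\eqref{eq:scales}, for large $n$ we have $s\ge1$ and $j_s<\lambda N\le\epsilon_0n$. Since $u_j$ is non-increasing, we conclude that
\[
\sum_{j=0}^{N-1}u_j\le j_0+\lambda\sum_{r=0}^{s-1}j_ru_{j_r}\le C\sum_{r=0}^{s-1}j_ru_{j_r}\le Cj_su_{j_s}\le C\lambda Nu_N.
\]
\end{proof}

\end{document}
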